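\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,array}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KL}[2]{D_{\mathrm{KL}}\!\left(#1 \,\middle\|\, #2\right)}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\top}

\title{Serial Depth over Small Alphabets:\\
Lower Bounds from Dense Weak Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A masked diffusion decoder saves model calls by drawing several positions at
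once, and it pays by discarding their dependence. Serial depth is the least
average number of rounds in which a deterministic value-adaptive rule can
meet a forward Kullback--Leibler budget. How large can it be when the
alphabet is small? At a fixed positive budget, the largest depth known for
binary sequences of length $n$ was $\Theta(n/\log n)$, and linear depth was
known over an alphabet of size $n$. We construct binary laws of depth
$\Theta(n/\sqrt{\log n})$, and laws of linear depth over alphabets of size
$(\log n)^{1/2+\eta}$ for every $\eta>0$. Binary depth becomes linear at
budgets of order $1/\log n$, and at a fixed budget it takes every order of
growth up to $n/\sqrt{\log n}$. All of these results follow from one
inequality for noisy readings of a Gaussian vector whose correlations have
equal magnitudes and random signs. Fixed schedules attain the bounds up to
constant factors. Linear binary depth at a fixed positive budget remains open.
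\end{abstract}

\section{Introduction}

One call to a masked diffusion model returns a conditional law for every
masked position. A parallel decoder picks a batch of these positions and
draws them independently. Even if the conditionals are exact, the dependence
inside the batch is lost. A decoder that knows the target can try to avoid
this loss by searching, after every round, for positions that are nearly
independent given the values generated so far. Can such a search always save
most of the rounds?

\citet{wen2026} make the question precise through the \emph{serial depth}
\[
 D_\eps(p):=\min_{\pi:\,\KL{p}{q_\pi}\le\eps}\E_{x\sim p}R(x),
\]
where $\pi$ is a deterministic value-adaptive rule, $q_\pi$ is its output law
and $R(x)$ is its number of rounds on $x$. They show that uniform
permutations have linear depth at every fixed budget, but the alphabet of that
example has $n$ letters. On two letters, their near-linear depth theorem
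gives a mixture of random codebooks with
\begin{equation}\label{eq:old}
 D_\eps\ge\frac{n}{128\,(\eps+5\log_2n+1)},
\end{equation}
together with a rule that uses $O(n/\log n)$ rounds on this mixture for fixed
$\eps>0$. They ask whether some binary family has linear depth.

The codebook mixture is strongly dependent for short periods, which a rule
can recognize and cross one position at a time. We use targets in which
\emph{every} pair of positions is weakly dependent from the start. The
difficulty is that conditioning changes these small correlations, and a rule
may choose its batches so that they cancel. We bound the total amount of
cancellation available on any trajectory.

Our contributions are as follows.
\begin{itemize}
\item We construct binary laws with $D_\eps=\Theta_\eps(n/\sqrt{\log n})$ for
every fixed $\eps>0$. Varying one parameter gives every smaller order of
growth (Theorem~\ref{thm:binary}).
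\item For each budget we give a binary law with
$D_\eps\ge n/\bigl(1+K(\eps+\sqrt{\eps\log_2n})\bigr)$, where $K$ is an
absolute constant. Up to constants this is never weaker than~\eqref{eq:old},
and it is linear for $\eps=O(1/\log n)$ (Theorem~\ref{thm:worst}).
\item We lower the alphabet size that suffices for linear depth at a fixed
budget from $n$ to $(\log n)^{1/2+\eta}$. Any alphabet of
superpolylogarithmic size supports depth $(1-o(1))n$
(Theorem~\ref{thm:alphabet}).
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{>{\raggedright\arraybackslash}p{0.23\textwidth}>{\raggedright\arraybackslash}p{0.25\textwidth}>{\raggedright\arraybackslash}p{0.27\textwidth}l}
\hline
setting & \citet{wen2026} & this paper & source\\
\hline
binary, fixed $\eps>0$ & $\Theta(n/\log n)$ & $\Theta(n/\sqrt{\log n})$ & Theorem~\ref{thm:binary}\\
binary, smaller orders & $\Theta(n^\alpha)$ for $0<\alpha<1$, and particular smaller orders & $\Theta(f(n))$ for every $1\le f(n)\le n/\sqrt{\log_2 n}$ & Theorem~\ref{thm:binary}\\
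binary, linear depth & at $\eps=0$ & at $\eps=O(1/\log n)$ & Theorem~\ref{thm:worst}\\
linear depth, fixed $\eps>0$ & $|V|=n$ & $|V|\le(\log_2 n)^{1/2+\eta}$ & Theorem~\ref{thm:alphabet}\\
leading constant, fixed $\eps>0$ & below $1$, with $|V|=n$ & $1$, with $|V|=(\log n)^{\omega(1)}$ & Theorem~\ref{thm:alphabet}\\
\hline
\end{tabular}
\caption{Depths attained by known families over an alphabet $V$. All lower
bounds cover every deterministic value-adaptive rule. The upper bounds in the
third column use fixed schedules.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} compares these results with the earlier ones.
Section~\ref{sec:model} recalls the model. Section~\ref{sec:family} defines
the targets and states the inequality behind all our bounds, and
Section~\ref{sec:depth} turns it into depths. Section~\ref{sec:discussion}
describes what is left open. The appendices contain the proofs.

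\subsection{Related Work}

The closest work is \citet{wen2026}, from which we take the model and the
question. Their analysis, like ours, starts from the error decomposition of
\citet{benhamu2025}. \citet{wen2026plan} study depth on broadcast trees, where
their upper bounds at a fixed budget are far below linear. They use a
martingale argument to show that an adaptive rule seldom makes a latent
variable strongly biased, and Lemma~\ref{lem:calm} plays the same role here.
We know of no work that improves~\eqref{eq:old}.

Uniformly random batches were analyzed by \citet{licai2025},
\citet{lavenant2025} and \citet{chen2025}. Our upper bounds apply their
estimate, which we restate as Lemma~\ref{lem:random}. Randomized schedules
can be much more accurate than every deterministic rule
\citep{li2026,wu2026}, and our lower bounds do not cover them. Oracle lower
bounds \citep{anari2024,chenwang2026} concern a sampler that must discover the
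target, whereas our rules know it completely.

Couplings of size $n^{-1/2}$ with random signs come from the spin glass of
\citet{sk1975}. \citet{jain2019} used spin glasses to show that conditioning
cannot reduce average correlations faster than correlation rounding
guarantees, which is the idea closest to ours. A bound on the average pair is
not enough for serial depth, because a rule uses only the pairs inside its own
batches and may select exceptional ones.

\section{Reveal Model and Serial Depth}\label{sec:model}

This section fixes notation and recalls the facts about rules that we use.

\subsection{Notation and Information Quantities}

Let $[n]=\{1,\dots,n\}$, and let $p$ be a law on $V^n$ for a finite alphabet
$V$. Information is measured in bits, and $\ln$ is the natural logarithm. We
write $X_{-i}$ for $X_{[n]\setminus\{i\}}$. For disjoint $S,C\subseteq[n]$,
the conditional total correlation is
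\[
 \TC(X_S\mid x_C)=\sum_{i\in S}H(X_i\mid x_C)-H(X_S\mid x_C).
\]
The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator
norm of a matrix. The submatrix of $A$ with rows $H$ and columns $H'$ is
$A[H,H']$. Finally, $t_+=\max\{t,0\}$.

\subsection{Adaptive Reveal Model}

\begin{definition}[Rules and depth; \citealp{wen2026}]
A \emph{rule} $\pi$ assigns a nonempty batch
$\pi(C,x_C)\subseteq[n]\setminus C$ to every \emph{state} $(C,x_C)$ with
$C\ne[n]$. Starting at $C_1=\emptyset$, round $t$ draws the positions of
$S_t=\pi(C_t,x_{C_t})$ independently from their conditional marginals under
$p$, and puts $C_{t+1}=C_t\cup S_t$. Among rules with $\KL{p}{q_\pi}\le\eps$,
the least value of $\E_p[R]$ is $D_\eps(p)$, and the least value of
$\max_xR(x)$ is $\overline D_\eps(p)$. A \emph{fixed schedule} is a rule whose
batches do not depend on the values.
\end{definition}

Clearly $D_\eps\le\overline D_\eps\le n$. Whether a rule passes through a
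given revealed set $C$ is determined by $X_C$. The next statement is the
decomposition of \citet{benhamu2025}, in the form given by
\citet[Sections~3.1 and~5.1]{wen2026}.

\begin{proposition}[Cost identity]\label{prop:identity}
Every rule satisfies
\[
 \KL{p}{q_\pi}=\E_{x\sim p}\sum_{t=1}^{R(x)}\TC(X_{S_t}\mid x_{C_t}).
\]
If the rule draws from other one-position conditionals, with output law
$\hat q_\pi$, then $\KL{p}{\hat q_\pi}\ge\KL{p}{q_\pi}$.
\end{proposition}

By the second assertion, the lower bounds below also hold for learned
predictors.

\section{Dense Weak Dependence}\label{sec:family}

This section introduces one family of targets and bounds its error in terms of
the number of rounds, from below for all rules and from above for fixed
schedules.

\subsection{The Target Family}

The binary target is easy to describe. Let $J$ be a symmetric matrix with zero
diagonal and independent uniform signs above the diagonal. Draw
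\[
 Y\sim\mathcal N\Bigl(0,\;I+\frac{\beta}{\sqrt n}J\Bigr),
\]
and, given $Y$, draw independent signs $X_i$ with means $\frac14\sin Y_i$. The
matrix $J$ is chosen once and is known to the rule. The sine makes Gaussian
averages explicit, and the factor $\frac14$ keeps the conditional laws of $Y$
log-concave.

For larger alphabets we add two features. Each position carries a random label
that selects its couplings, and several independent layers share the same
labels.

\begin{definition}[Random-sign Gaussian targets]\label{def:target}
Fix integers $d,k\ge1$ and a real $\beta>0$. Call the elements of
$[n]\times[d]$ \emph{nodes}. For $F\subseteq[n]$ and $a\in[d]^n$, put
$F^a=\{(i,a_i):i\in F\}$. For each \emph{layer} $s\in[k]$, let $A^s$ be a
symmetric matrix indexed by nodes. Its entries between two nodes of one
position are zero. Its other entries, the \emph{couplings}, are uniform on
$\{\pm\beta/\sqrt n\}$, independently across unordered pairs of nodes and
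across layers. For fixed couplings, define $p_{d,k,\beta}$ as follows.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item Draw labels $L=(L_1,\dots,L_n)$ uniformly from $[d]^n$.
\item Given $L$, draw independent vectors
$Y^s\sim\mathcal N\bigl(0,I+A^s[[n]^L,[n]^L]\bigr)$ in $\mathbb R^n$, for
$s\in[k]$.
\item Given all of these, draw independent signs $\sigma_i^s$ with means
$\frac14\sin Y_i^s$.
\end{enumerate}
Output $X_i=(L_i,\sigma_i^1,\dots,\sigma_i^k)$.
\end{definition}

The alphabet has $d\,2^k$ letters, and $d=k=1$ is the binary case. When the
covariance matrices in~(ii) are positive definite, the law has full support
and uniform one-position marginals.

\subsection{An Error--Round Inequality}

Throughout, put $c_0=2^{-31}$ and $\Lambda=1+\ln d$. We have not optimized the
constants, and the improvement over~\eqref{eq:old} is asymptotic.

\begin{theorem}[Error against rounds]\label{thm:main}
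Let $n\ge2$, $1\le d,k\le n$ and $0<\beta^2\le c_0/\Lambda$. With probability
at least $1-2e^{-n}$ over the couplings, $p=p_{d,k,\beta}$ is well defined and
has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item Every rule $\pi$ satisfies
\begin{equation}\label{eq:main}
 \KL{p}{q_\pi}\;\ge\;
 2^{-19}k\beta^2\left(\frac{(1-6\beta^2)\,n}{\E_p[R]+4(d-1)}-1\right)
 -2^{17}\beta^4\Lambda\,\frac{dk+\ln n}{d^2}.
\end{equation}
\item For every integer $B\ge1$, some fixed schedule with $\lceil n/B\rceil$
rounds has error at most $k\beta^2(B-1)$.
\end{enumerate}
\end{theorem}

\paragraph{Why adaptivity gains little.}
Consider the binary case. A pair of positions has covariance of order
$\beta/\sqrt n$, so batches of size $B$ lose about $\beta^2B$ bits in total.
Conditioning perturbs each covariance by a term of typical size
$\beta^2/\sqrt n$. A rule can hunt for batches on which this perturbation is
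unusually large. However, a whole trajectory can be described with
$O(n\log n)$ bits, and on a \emph{fixed} trajectory each position brings fresh
couplings to the positions before it. A union bound over trajectories then
shows that the hunt recovers only $O(\beta^4\log n)$ bits. This is the
subtracted term in~\eqref{eq:main}. The freshness comes from the Gaussian
construction: the law of a set of positions depends only on the couplings
inside that set.

Labels strengthen the argument because a rule must choose a batch before it
sees the labels in it. Each pair then presents $d^2$ covariances that would
all have to be cancelled.

\section{Serial Depth over Small Alphabets}\label{sec:depth}

We now choose the parameters in Theorem~\ref{thm:main}, first for two letters
and then for slowly growing alphabets.

\subsection{Binary Sequences}

For $d=k=1$ the loss $\beta^2B$ must exceed both the budget and the
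recoverable amount $\beta^4\log n$. The two requirements balance at
$\beta^2\asymp1/\sqrt{\log n}$ and $B\asymp\sqrt{\log n}$.

\begin{theorem}[Binary depth]\label{thm:binary}
There is an absolute constant $c>0$ such that, for every $n\ge2$ and every
real $1\le f\le n/\sqrt{\log_2n}$, some law $p$ on $\{-1,1\}^n$ satisfies
\[
 \frac{c\,f}{1+\eps}\;\le\;D_\eps(p)\;\le\;\overline D_\eps(p)
 \;\le\;1+\frac f\eps
 \qquad\text{for all }\eps>0.
\]
In particular, one binary family has
$D_\eps=\Theta_\eps(n/\sqrt{\log n})$ for every fixed $\eps>0$.
\end{theorem}

\begin{remark}[A uniform floor]\label{rem:floor}
The codebook laws of \citet{wen2026} satisfy $p(x)\ge2^{-n}/4$ for all $x$.
Theorem~\ref{thm:binary} remains true with this additional requirement
(Appendix~\ref{app:depth}).
\end{remark}

Tuning $\beta$ to the budget gives a bound on the worst binary target.

\begin{theorem}[Worst-case binary depth]\label{thm:worst}
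There is an absolute constant $K$ such that, for all $n\ge2$ and $\eps>0$,
\[
 \frac{n}{1+K\bigl(\eps+\sqrt{\eps\log_2n}\,\bigr)}
 \;\le\;\max_{p\text{ on }\{-1,1\}^n}D_\eps(p)\;\le\;
 \left\lceil\frac{n}{1+\lfloor\eps\rfloor}\right\rceil .
\]
Hence the maximum is $\Theta(n)$ when $\eps=O(1/\log n)$, and it is
$(1-o(1))n$ when $\eps=o(1/\log n)$.
\end{theorem}

The upper bound is the known estimate for random batches. The worst-case depth
is thus determined up to a factor $O(\sqrt{\log n})$ at every budget. It is
determined up to a constant for $\eps\le1/\log_2n$ and for $\eps\ge\log_2n$,
the latter range being already covered by~\eqref{eq:old}.

\subsection{Slowly Growing Alphabets}

With $d\asymp\sqrt{\log n}$ labels, the factor $d^{-2}$ in~\eqref{eq:main}
absorbs the cost of the union bound. A few layers then compensate for the
restriction $\beta^2\le c_0/\Lambda$.

\begin{theorem}[Linear depth]\label{thm:alphabet}\leavevmode
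\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item For every $\eta>0$ and all large $n$, there is a law $p_n$ over an
alphabet of size at most $(\log_2n)^{1/2+\eta}$ such that
$D_\eps(p_n)=\Theta_{\eps,\eta}(n)$ for every fixed $\eps\ge0$.
\item If $\log|V_n|/\log\log n\to\infty$, there are laws $p_n$ on $V_n^n$ such
that $D_\eps(p_n)=(1-o(1))n$ for every fixed $\eps\ge0$.
\end{enumerate}
\end{theorem}

For comparison, permutations have depth $(\frac34+o(1))n$ at $\eps=\frac12$
\citep{wen2026}. On the targets in part~(ii), no fixed budget saves a positive
fraction of the rounds.

\section{Discussion}\label{sec:discussion}

Large serial depth does not require a hard constraint or a large vocabulary.
The targets studied here have full support and uniform marginals, and they can
be sampled in polynomial time from their couplings. Nevertheless, on the
binary laws of Theorem~\ref{thm:binary}, unlimited search over batches improves
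on a fixed schedule by at most a constant factor at a fixed budget.

We have not settled the open problem of \citet{wen2026}, which asks for linear
depth with both the alphabet and the positive budget fixed. Our results give
linear depth if the budget decays like $1/\log n$, or if the alphabet grows
like $(\log n)^{1/2+\eta}$. With both fixed, a factor $\sqrt{\log n}$ separates
our lower bound from $n$. Inequality~\eqref{eq:main} cannot close this gap: for
$d=k=1$ and larger $\beta$, its subtracted term outweighs the loss of batches
of size $\sqrt{\log n}$. Whether every binary law has depth $o(n)$ at a fixed
positive budget therefore remains undecided.

\appendix

\section{Conditional Laws of the Target}\label{app:cond}

In Appendices~\ref{app:cond} and~\ref{app:main} we assume the hypotheses of
Theorem~\ref{thm:main} and put $\theta=12\beta\sqrt\Lambda$. Then
$\theta\le\frac14$ and $\beta\le\frac18$. We omit the layer index when only one
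layer is involved.

We use two standard inequalities. First, if a probability density $e^{-\Phi}$
on $\mathbb R^m$ has $\nabla^2\Phi\succeq\lambda I$ with $\lambda>0$, then
\begin{equation}\label{eq:BL}
 \Var(\varphi)\le\lambda^{-1}\,\E\|\nabla\varphi\|^2
\end{equation}
for smooth real or complex $\varphi$ \citep{bl1976}. Second, let $u$ be uniform
on a discrete cube, and let $u^{(m)}$ be $u$ with coordinate $m$ flipped. If a
real function $\varphi$ satisfies
$\sum_m(\varphi(u)-\varphi(u^{(m)}))_+^2\le v$ for every $u$, then
\begin{equation}\label{eq:BLM}
 \Pr[\varphi(u)>\E\varphi+t]\le e^{-t^2/(2v)}\qquad(t>0);
\end{equation}
see \citet[Theorem~6.7]{blm2013}.

\begin{lemma}[Norms]\label{lem:norm}
With probability at least $1-e^{-n}$, the following event $\mathcal A$ holds.
In every layer and for every $a\in[d]^n$, we have $\|A[[n]^a,H]\|\le\theta$ for
$H=[n]^a$ and for every $H=F\times[d]$ with $|F|\le n/d$.
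\end{lemma}

\begin{proof}
Put $J=\sqrt nA/\beta$. For unit vectors $w,w'$, the form $w^\T Jw'$ is a sum of
independent signs whose squared coefficients add up to at most $2$. By
Hoeffding's inequality it exceeds $6\sqrt{n\Lambda}$ with probability at most
$e^{-9n\Lambda}$. Each submatrix in the statement has both dimensions at most
$n$. Its norm is at most twice the maximum of the form over two
$\frac14$-nets of size at most $9^n$ each. The union bound has at most
$k\,d^n(2^n+1)81^n\le e^{7n\Lambda}$ terms.
\end{proof}

On $\mathcal A$ every covariance matrix in Definition~\ref{def:target} has its
spectrum in $[\frac34,\frac54]$, so the target is well defined.

Fix a state $(C,x_C)$ whose labels are $a_i$, $i\in C$, and fix a layer. Put
$G=I+A[C^a,C^a]$. Whenever $\|G-I\|\le\frac14$, let $\nu$ be the law on
$\mathbb R^C$ with density proportional to
\begin{equation}\label{eq:nu}
 \exp\bigl(-\tfrac12y^\T G^{-1}y\bigr)
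 \prod_{i\in C}\bigl(1+\tfrac14\sigma_i\sin y_i\bigr),
\end{equation}
and write $\langle\cdot\rangle$ for its expectation. For $Y_C\sim\nu$ put
$Z=G^{-1}Y_C$ and $\tilde Z=Z-\langle Z\rangle$. These objects depend only on
$x_C$ and on the couplings among the positions of $C$.

\begin{lemma}[Conditioning]\label{lem:cond}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item If $\|G-I\|\le\frac14$, then
$\Var_\nu\varphi(Z)\le4\langle\|\nabla\varphi(Z)\|^2\rangle$ for smooth real or
complex $\varphi$.
\item On $\mathcal A$, given the state, $Y_C$ has law $\nu$, and the labels
outside $C$ are independent, uniform and independent of $Y_C$. Given the state
and all labels, the layers are independent.
\item On $\mathcal A$, given the state and all labels, the covariance matrix of
$(\sigma_i)_{i\notin C}$ has norm at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second derivative of $\ln(1\pm\frac14\sin y)$ is at most $\frac13$, and
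$G^{-1}\succeq\frac45I$. So~\eqref{eq:BL} applies to $\nu$ with
$\lambda=\frac7{15}$. Since $\|G^{-1}\|\le\frac43$ and
$\frac{15}7\cdot\frac{16}9\le4$, part~(i) follows.

Given $L$, the layers are independent, and the law of $Y_C$ is
$\mathcal N(0,G)$ whatever the labels outside $C$ are. Bayes' rule gives~(ii).

For~(iii), the conditional density of the whole vector $Y$ again has the
form~\eqref{eq:nu}, now with the full covariance matrix, so~\eqref{eq:BL} holds
with the same $\lambda$. Conditioning on $Y$ gives
\[
 \Var\Bigl(\sum_{i\notin C}w_i\sigma_i\Bigr)
 \le\|w\|^2+\Var\Bigl(\tfrac14\sum_{i\notin C}w_i\sin Y_i\Bigr)
 \le\Bigl(1+\frac{15}{7\cdot16}\Bigr)\|w\|^2.\qedhere
\]
\end{proof}

For nodes $e=(i,b)$ and $f=(j,b')$ with distinct $i,j\notin C$, let $\rho_{ef}$
be the covariance of $\sigma_i$ and $\sigma_j$ given the state, $L_i=b$ and
$L_j=b'$. Conditioning on further labels does not change it.

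\begin{lemma}[Pairs bound the round cost]\label{lem:pairs}
On $\mathcal A$, for every state and every $S\subseteq[n]\setminus C$,
\[
 \TC(X_S\mid x_C)\ge\frac1{4d^2}\sum_{s=1}^k\;\sum_{\substack{i,j\in S\\ i<j}}\;
 \sum_{b,b'\in[d]}\bigl(\rho^s_{(i,b),(j,b')}\bigr)^2.
\]
\end{lemma}

\begin{proof}
The labels in $S$ are independent and uniform, and the law of $\sigma_i^s$
given $L_S$ depends only on $L_i$. By Lemma~\ref{lem:cond}(ii),
$\TC(X_S\mid x_C)$ is therefore the average over $L_S$ of
$\sum_s\TC(\sigma^s_S\mid x_C,L_S)$.

Fix the labels and a layer. Let $\sigma_{<j}$ denote the signs at the positions
of $S$ smaller than $j$, and put $m_j=\E[\sigma_j\mid\sigma_{<j}]$. The chain
rule and Pinsker's inequality give
\[
 \TC(\sigma_S)=\sum_{j\in S}I(\sigma_j;\sigma_{<j})
 \ge\tfrac12\sum_{j\in S}\Var(m_j).
\]
Let $w_i=\Cov(\sigma_i,\sigma_j)$ for $i\in S$, $i<j$. By
Lemma~\ref{lem:cond}(iii),
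\[
 \|w\|^2=\Cov\Bigl(\sum_iw_i\sigma_i,\,m_j\Bigr)
 \le\sqrt2\,\|w\|\sqrt{\Var(m_j)},
\]
so $\Var(m_j)\ge\|w\|^2/2$. Sum over $j$ and average over the labels.
\end{proof}

For a node $e$ whose position is outside $C$, put $u_e=A[C^a,e]$ and
$\mu_e=u_e^\T Z$. Note that $\|u_e\|\le\beta$. Call $e$ \emph{calm} if
$\langle\mu_e^2\rangle\le\frac12$. For $u\in\mathbb R^C$ define
\[
 r_e(u)=u_e^\T G^{-1}u,\qquad
 g_e(u)=\bigl\langle(\sin\mu_e-\langle\sin\mu_e\rangle)\,
 e^{\ii u^\T\tilde Z}\bigr\rangle .
\]
These two functions measure how much conditioning can perturb a covariance.

\begin{lemma}[A covariance can be small only by cancellation]\label{lem:cov}
On $\mathcal A$, calm nodes $e,f$ at distinct positions outside $C$ satisfy
\[
 \rho_{ef}^2+r_e(u_f)^2+|g_e(u_f)|^2\ge2^{-15}\beta^2/n.
\]
\end{lemma}

\begin{proof}
Write $r=r_e(u_f)$, so that $|r|\le\frac43\beta^2$. Given $Y_C$ and the labels,
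the latent values at $e$ and $f$ are jointly Gaussian. Their means are $\mu_e$
and $\mu_f$, their variances are $1-r_e(u_e)$ and $1-r_f(u_f)$, and their
covariance is $\kappa=A_{ef}-r$. Put
$\lambda_e=\frac14\exp(-\frac12(1-r_e(u_e)))$, so that
$\lambda_e\lambda_f\ge\frac1{44}$. The Gaussian characteristic function shows
that, given $Y_C$, the sign at $e$ has mean $\lambda_e\sin\mu_e$. The product of
the two signs has mean
\[
 \lambda_e\lambda_f\,
 (\cosh\kappa\,\sin\mu_e\sin\mu_f+\sinh\kappa\,\cos\mu_e\cos\mu_f).
\]
Consequently
\begin{equation}\label{eq:rho}
 \frac{\rho_{ef}}{\lambda_e\lambda_f}
 =\sinh\kappa\,\langle\cos\mu_e\cos\mu_f\rangle
 +(\cosh\kappa-1)\langle\sin\mu_e\sin\mu_f\rangle
 +\Cov_\nu(\sin\mu_e,\sin\mu_f).
\end{equation}

We estimate the three terms. Since $\cos x\cos y\ge1-\frac12(x^2+y^2)$,
calmness gives $\langle\cos\mu_e\cos\mu_f\rangle\ge\frac12$. Since
$|\kappa|\le1$, $|r|\le\frac12$ and $\beta\le\frac18$,
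\[
 |\sinh\kappa-\kappa|+(\cosh\kappa-1)\le\kappa^2
 \le\frac{2\beta^2}n+2r^2\le\frac{\beta}{4\sqrt n}+|r|.
\]
The last term of~\eqref{eq:rho} is the imaginary part of
$e^{\ii\langle\mu_f\rangle}g_e(u_f)$. As $|A_{ef}|=\beta/\sqrt n$, we obtain
\[
 \frac{\beta}{4\sqrt n}\le44\,|\rho_{ef}|+2|r|+|g_e(u_f)|.
\]
The Cauchy--Schwarz inequality and $16(44^2+2^2+1)\le2^{15}$ finish the proof.
\end{proof}

\begin{lemma}[Most nodes are calm when selected]\label{lem:calm}
Assume $\mathcal A$, and fix a rule, a layer and a position $i$. Let $\gamma_i$
be the fraction of the nodes $\{i\}\times[d]$ that are calm at the state where
the rule selects $i$. Then $\E_p[\gamma_i]\ge1-3\beta^2$.
\end{lemma}

\begin{proof}
Put $W=\E[Y_i\mid Y_{-i},L]$. Gaussian regression gives
$\E W^2\le\frac43\beta^2$. For a fixed set $C\not\ni i$, let $\mathcal E_C$ be
the event that $i$ is selected when the revealed set is $C$. This event is
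determined by $X_C$. Given $(L,Y_C)$, the vector $X_C$ is independent of $Y$,
so
\[
 \E[W\mid L,Y_C,X_C]=\E[Y_i\mid L,Y_C]=\mu_{(i,L_i)}.
\]
On $\mathcal E_C$, the definition of calmness gives
$1-\gamma_i\le\frac2d\sum_b\langle\mu_{(i,b)}^2\rangle$. By
Lemma~\ref{lem:cond}(ii) and Jensen's inequality,
\[
 \E[(1-\gamma_i)\mathbf1_{\mathcal E_C}]
 \le2\,\E[\mu_{(i,L_i)}^2\mathbf1_{\mathcal E_C}]
 \le2\,\E[W^2\mathbf1_{\mathcal E_C}].
\]
The events $\mathcal E_C$ partition the sample space. Summing over $C$ gives
$\E[1-\gamma_i]\le\frac83\beta^2$.
\end{proof}

\section{Proof of the Error--Round Inequality}\label{app:main}

We first bound the cancellation at one fresh node, and then along all
trajectories at once. Put
\[
 v=80\,\theta^2\beta^2/n,\qquad\text{so that}\qquad
 2v\le2^{15}\beta^4\Lambda/n\le2^{-16}\beta^2/n.
\]

\begin{lemma}[Cancellation at a fresh node]\label{lem:fresh}
Fix a state, a layer, a matrix $G$ with $\|G-I\|\le\frac14$, and a set $N$ of
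nodes at positions outside $C$. Fix also the matrix $U$ with columns $u_e$,
$e\in N$, and suppose that $\|U\|\le\theta$. Put
\[
 h(u)=(r_e(u),g_e(u))_{e\in N}\in\mathbb C^{2|N|},\qquad
 \xi(u)=\bigl(\|h(u)\|/\sqrt v-\sqrt{|N|}\bigr)_+ .
\]
If $u$ is uniform on $\{\pm\beta/\sqrt n\}^C$, then $\E e^{\xi(u)^2/4}\le2$.
\end{lemma}

\begin{proof}
\textbf{Increments.} We claim that, for every $u$ in the cube and every unit
vector $w\in\mathbb C^{2|N|}$,
\begin{equation}\label{eq:grad}
 \sum_{m\in C}\bigl|w^*\bigl(h(u)-h(u^{(m)})\bigr)\bigr|^2\le v.
\end{equation}
Split $w=(w',w'')$ according to the two parts of $h$. For the linear part $r$,
the corresponding sum equals
\[
 \frac{4\beta^2}{n}\|G^{-1}Uw'\|^2\le\frac{8\theta^2\beta^2}{n}\|w'\|^2.
\]
For the part $g$, put
\[
 \Xi=\sum_{e\in N}\overline{w''_e}\,(\sin\mu_e-\langle\sin\mu_e\rangle),\qquad
 \chi_m=1-e^{-2\ii u_m\tilde Z_m}.
\]
The $m$th increment is $\langle\Xi\,e^{\ii u^\T\tilde Z}\chi_m\rangle$. The
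gradient of $\Xi$ in $Z$ has norm at most $\theta\|w''\|$, so
Lemma~\ref{lem:cond}(i) gives $\langle|\Xi|^2\rangle\le4\theta^2\|w''\|^2$. The
same lemma gives $\langle\tilde Z_m^2\rangle\le4$. Since
$\langle\tilde Z_m\rangle=0$, it follows that
$|\langle\chi_m\rangle|\le2u_m^2\langle\tilde Z_m^2\rangle\le8\beta^2/n$. For a
unit vector $\alpha\in\mathbb C^C$, we bound the variance by
Lemma~\ref{lem:cond}(i) and the mean by Cauchy--Schwarz:
\[
 \Bigl\langle\Bigl|\sum_m\alpha_m\chi_m\Bigr|^2\Bigr\rangle
 \le\frac{16\beta^2}n+\frac{64\beta^4}n\le\frac{17\beta^2}n .
\]
Hence
\[
 \sum_m\bigl|\langle\Xi\,e^{\ii u^\T\tilde Z}\chi_m\rangle\bigr|^2
 =\sup_{\|\alpha\|=1}\Bigl|\Bigl\langle\Xi\,e^{\ii u^\T\tilde Z}
 \sum_m\alpha_m\chi_m\Bigr\rangle\Bigr|^2
 \le\frac{68\,\theta^2\beta^2}n\|w''\|^2.
\]
Finally, $(\sqrt8\,\|w'\|+\sqrt{68}\,\|w''\|)^2\le76$, which
proves~\eqref{eq:grad}.

\textbf{Second moment.} By~\eqref{eq:grad} and the Efron--Stein inequality,
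each coordinate of $h(u)$ has variance at most $v/4$. The mean of $r_e(u)$ is
zero. The mean of $g_e(u)$ is $\Cov_\nu(\sin\mu_e,\psi)$, where
$\psi=\prod_{m\in C}\cos(\beta\tilde Z_m/\sqrt n)$. We have
$\|\nabla\psi\|^2\le\beta^4\|\tilde Z\|^2/n^2$, so Lemma~\ref{lem:cond}(i) gives
$\Var_\nu\psi\le16\beta^4/n$. It also gives
$\Var_\nu(\sin\mu_e)\le4\beta^2$. Thus
$|\E g_e(u)|^2\le64\beta^6/n\le v/2$, and $\E\|h(u)\|^2\le v|N|$.

\textbf{Tail.} If $h(u)\ne0$, apply~\eqref{eq:grad} with $w=h(u)/\|h(u)\|$. This
gives $\sum_m(\|h(u)\|-\|h(u^{(m)})\|)_+^2\le v$, which is trivial when
$h(u)=0$. By~\eqref{eq:BLM}, $\Pr[\xi>t]\le e^{-t^2/2}$. Therefore
\[
 \E e^{\xi^2/4}\le1+\int_0^\infty\tfrac t2\,e^{-t^2/4}\,dt=2.\qedhere
\]
\end{proof}

A \emph{history} is a string $x\in V^n$ together with an ordered partition
$(S_1,\dots,S_R)$ of $[n]$ into nonempty sets. It need not come from a rule,
and the set of histories does not depend on the couplings. Given a history,
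list each $S_t$ in increasing order and cut it into \emph{blocks} of
$\lfloor n/d\rfloor$ positions, the last block possibly being shorter. The
number $R'$ of blocks equals $R$ if $d=1$, and is at most $R+2d$ in general.
Thus
\begin{equation}\label{eq:blocks}
 R'\le R+4(d-1).
\end{equation}

For $j\in S_t$, let $F_j$ consist of the smaller positions in the block of $j$.
We work at the state $(C,x_C)$ with $C=S_1\cup\dots\cup S_{t-1}$, and $a$
denotes the labels of $x$. Fix a layer $s$, and suppose that
\begin{equation}\label{eq:local}
 \|A^s[C^a,C^a]\|\le\theta,\qquad\|A^s[C^a,F_j\times[d]]\|\le\theta .
\end{equation}
Let $N_j^s$ be the set of calm nodes in $F_j\times[d]$. For $b\in[d]$, let
$\xi^s_{j,b}$ be the quantity $\xi(u_{(j,b)})$ of Lemma~\ref{lem:fresh} for
$N=N_j^s$. If~\eqref{eq:local} fails, put $\xi^s_{j,b}=0$. On $\mathcal A$ it
never fails.

\begin{lemma}[Cancellation along all histories]\label{lem:union}
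With probability at least $1-e^{-n}$ over the couplings, every history
satisfies
\[
 \sum_{s\in[k]}\sum_{j\in[n]}\sum_{b\in[d]}(\xi^s_{j,b})^2\le12\,n\,(dk+\ln n).
\]
\end{lemma}

\begin{proof}
Fix a history, and order the positions first by round and then by index. Expose
the couplings in this order: step $j$ reveals, in all layers, the couplings
between the nodes of $j$ and the nodes of earlier positions.

Before step $j$, the conditions~\eqref{eq:local} are already determined. When
they hold, so are $G$, $\nu$, $N^s_j$ and the vectors $u_e$ for $e\in N_j^s$,
because they involve only couplings among earlier positions. The $dk$ vectors
$u^s_{(j,b)}$ are independent of this information and of each other, and each
is uniform on $\{\pm\beta/\sqrt n\}^C$. After step $j$, all the $\xi^s_{j,b}$
are determined. Applying Lemma~\ref{lem:fresh} at each step gives
\[
 \E\exp\Bigl(\tfrac14\sum_{s,j,b}(\xi^s_{j,b})^2\Bigr)\le2^{ndk}.
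\]
There are at most $(d\,2^k)^nn^n$ histories. By Markov's inequality and a union
bound, with probability at least $1-e^{-n}$ every history has
\[
 \sum_{s,j,b}(\xi^s_{j,b})^2\le4n\,(dk\ln2+\ln d+k\ln2+\ln n+1)
 \le12\,n\,(dk+\ln n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix couplings for which the events of Lemmas~\ref{lem:norm}
and~\ref{lem:union} both hold. Fix any rule; it may depend on the couplings.
Each $x\in V^n$ and its batches form a history.

Let $f=(j,b)$ be calm in layer $s$ when $j$ is selected. Sum
Lemma~\ref{lem:cov} over $e\in N_j^s$ and use
$\|h(u_f)\|^2\le2v\bigl(|N_j^s|+(\xi^s_{j,b})^2\bigr)$. The two bounds on $2v$
give
\begin{equation}\label{eq:node}
 \sum_{e\in N_j^s}(\rho^s_{ef})^2
 \ge\frac{2^{-16}\beta^2}{n}\,|N_j^s|
 -\frac{2^{15}\beta^4\Lambda}{n}\,(\xi^s_{j,b})^2.
\end{equation}

Let $\gamma_i^s$ be as in Lemma~\ref{lem:calm}, and put
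$\Gamma_s=\sum_i\gamma_i^s$. Then $|N_j^s|=d\sum_{i\in F_j}\gamma_i^s$, and
position $j$ has $d\gamma_j^s$ calm nodes. By Cauchy--Schwarz over the $R'$
blocks and $(\gamma_i^s)^2\le1$,
\[
 \sum_j\;\sum_{b:\,(j,b)\text{ calm}}|N_j^s|
 =d^2\sum_j\sum_{i\in F_j}\gamma_i^s\gamma_j^s
 \ge\frac{d^2}2\Bigl(\frac{\Gamma_s^2}{R'}-n\Bigr).
\]
In Lemma~\ref{lem:pairs}, keep only the pairs of calm nodes whose positions
share a block. Together with~\eqref{eq:node} and Lemma~\ref{lem:union}, this
shows that every $x$ satisfies
\[
 \sum_{t=1}^{R(x)}\TC(X_{S_t}\mid x_{C_t})
 \ge2^{-19}\beta^2\sum_{s=1}^k\Bigl(\frac{\Gamma_s^2}{nR'}-1\Bigr)
 -2^{17}\beta^4\Lambda\,\frac{dk+\ln n}{d^2}.
\]
Now average over $x\sim p$. By Cauchy--Schwarz, Lemma~\ref{lem:calm}
and~\eqref{eq:blocks},
\[
 \E_p\Bigl[\frac{\Gamma_s^2}{R'}\Bigr]\ge\frac{(\E_p\Gamma_s)^2}{\E_pR'}
 \ge\frac{(1-6\beta^2)\,n^2}{\E_p[R]+4(d-1)}.
\]
Proposition~\ref{prop:identity} gives~\eqref{eq:main}.
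\end{proof}

The upper bound rests on the following known estimate
\citep{licai2025,lavenant2025,chen2025}. We include its short proof.

\begin{lemma}[Random batches]\label{lem:random}
For every law on $V^n$ and every integer $B\ge1$, some fixed schedule with
$\lceil n/B\rceil$ rounds has error at most
$\frac{B-1}{n}\sum_iI(X_i;X_{-i})$.
\end{lemma}

\begin{proof}
Cut a uniformly random ordering $\tau$ of $[n]$ into consecutive batches of size
$B$. For $0\le t<n$, let $\bar H(t)$ be the average over $\tau$ of
$H(X_{\tau(t+1)}\mid X_{\tau(1)},\dots,X_{\tau(t)})$. This function is
nonincreasing. By Proposition~\ref{prop:identity}, the average error is
$\sum_t[\bar H(B\lfloor t/B\rfloor)-\bar H(t)]$. Each one-step decrement of
$\bar H$ is counted at most $B-1$ times, and
$\bar H(0)-\bar H(n-1)=\frac1n\sum_iI(X_i;X_{-i})$. Some ordering does at least
as well as the average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
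The label $L_i$ is independent of $X_{-i}$, and $L_{-i}$ is independent of
$X_i$. Hence $I(X_i;X_{-i})=\sum_sI(\sigma_i^s;\sigma^s_{-i}\mid L)$. On
$\mathcal A$, the conditional variance of $Y_i^s$ given $Y^s_{-i}$ and $L$ is at
least $1-\frac43\beta^2$. Data processing gives
\begin{equation}\label{eq:mi}
 I(X_i;X_{-i})\le-\frac k2\log_2\Bigl(1-\frac43\beta^2\Bigr)\le k\beta^2.
\end{equation}
Apply Lemma~\ref{lem:random}.
\end{proof}

\section{Proofs for the Depth Bounds}\label{app:depth}

Fix couplings as in Theorem~\ref{thm:main}. Rearranging~\eqref{eq:main}, and
taking $B=1+\lfloor\eps/(k\beta^2)\rfloor$ in part~(ii), gives
\begin{equation}\label{eq:depth}
 D_\eps\ge\frac{(1-6\beta^2)\,n}
 {1+2^{19}\dfrac{\eps}{k\beta^2}
 +2^{36}\beta^2\Lambda\Bigl(\dfrac1d+\dfrac{\ln n}{kd^2}\Bigr)}-4(d-1),
 \qquad
 \overline D_\eps\le1+\frac{nk\beta^2}{\eps}.
\end{equation}
The first bound holds for $\eps\ge0$ and the second for $\eps>0$. For $d=k=1$,
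we use $(1-6\beta^2)^{-1}\le1+12\beta^2$ to obtain an absolute constant $K_0$
with
\begin{equation}\label{eq:bin}
 D_\eps\ge\frac n{1+K_0\,(\eps/\beta^2+\beta^2\log_2n)}
 \qquad(0<\beta^2\le c_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Take $d=k=1$ and $\beta^2=c_0f/n$. Both $1$ and $\beta^2\log_2n$ are at most
$\sqrt{\log_2n}\le n/f$. The denominator in~\eqref{eq:bin} is therefore
$O((1+\eps)n/f)$. The upper bound follows from~\eqref{eq:depth}.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:floor}]
Let $p$ be the law just constructed, let $p_0$ be uniform, and put
$p'=\frac34p+\frac14p_0$. Let $T$ indicate the mixture component. Suppose that a
rule $\pi$, drawing from the conditionals of $p'$, has output law $q$ with
$\KL{p'}{q}\le\eps$. Then
\[
 \eps\ge\tfrac34\KL{p}{q}+\tfrac14\KL{p_0}{q}-I(T;X)\ge\tfrac34\KL{p}{q}-1.
\]
By Proposition~\ref{prop:identity}, the same rule with the conditionals of $p$
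has error at most $\frac43(\eps+1)$ for $p$. Hence
$\E_{p'}[R]\ge\frac34D_{4(\eps+1)/3}(p)$, which is the required lower bound with
a smaller $c$.

For the upper bound, $X_i$ is uniform under both components. Under $p'$ we
therefore have $I(X_i;X_{-i})\le I(X_i;X_{-i}\mid T)\le\beta^2$
by~\eqref{eq:mi}, and Lemma~\ref{lem:random} applies as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Take $\beta^2=\min\{c_0,\sqrt{\eps/\log_2n}\}$ in~\eqref{eq:bin}. Then
$\eps/\beta^2\le\eps/c_0+\sqrt{\eps\log_2n}$ and
$\beta^2\log_2n\le\sqrt{\eps\log_2n}$. For the upper bound, use
Lemma~\ref{lem:random} with $B=1+\lfloor\eps\rfloor$ and $I(X_i;X_{-i})\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alphabet}]
In both parts take $\beta^2=c_0/\Lambda$.

(i) We may assume $\eta\le1$. Put $d=\lceil\sqrt{\ln n}\,\rceil$ and
$k=\lceil\eta\log_2d\rceil$. For large $n$, the alphabet has size
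$d\,2^k\le2d^{1+\eta}\le(\log_2n)^{1/2+\eta}$, and $k\beta^2\ge c_0\eta/2$. Also
$1/d+\ln n/(kd^2)\le2$. The denominator in~\eqref{eq:depth} is thus
$O(1+\eps/\eta)$, while $4(d-1)=o(n)$.

(ii) Put $d=\lceil\ln n\rceil$ and
$k=\min\{n,\lfloor\log_2(|V_n|/d)\rfloor\}$. Identify $[d]\times\{\pm1\}^k$ with
a subset of $V_n$, which does not change the depth. By hypothesis
$k/\Lambda\to\infty$, so $k\beta^2\to\infty$. Moreover $\beta^2\to0$ and
$1/d+\ln n/(kd^2)\to0$. The lower bound in~\eqref{eq:depth} is therefore
$(1-o(1))n$.

In both cases the matching upper bound is $D_\eps\le n$.
\end{proof}

\end{document}
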